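\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\boldsymbol{\Phi}}
\newcommand{\ev}[2]{\left\langle #1 \,\middle|\, #2 \right\rangle}

\title{A sharp lower bound on Cambrian intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cambrian lattices of type $A_{n-1}$ all have the same number of elements, but their number of intervals depends on the orientation of the Dynkin diagram. We prove that, for every $n$, this number is smallest for the Tamari lattice and that only the two linear orientations reach the minimum. The proof grows intervals one vertex at a time and bounds the number of their descendants by a series counting weighted histories of a stack. This series can be read in two directions, one for each way of adding a vertex.

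\smallskip
Les treillis cambriens de type $A_{n-1}$ ont tous le même nombre d'éléments, mais leur nombre d'intervalles dépend de l'orientation du diagramme de Dynkin. Nous montrons que, pour tout $n$, ce nombre est minimal pour le treillis de Tamari et que seules les deux orientations linéaires atteignent le minimum. La preuve construit les intervalles sommet par sommet et minore le nombre de leurs descendants par une série qui compte des histoires pondérées d'une pile. Cette série se lit dans deux sens, un pour chaque façon d'ajouter un sommet.
\end{abstract}

\maketitle

\section{Introduction}

Chapoton \cite{Chap} showed that the Tamari lattice on the triangulations of an $(n+2)$-gon has
\begin{equation}
\label{eq:tamari}
T_n = \frac{2}{n(n+1)} \binom{4n+1}{n-1}
\end{equation}
intervals. This formula has since received a bijective proof \cite{BB} and an extension to the $m$-Tamari lattices \cite{BFP}. Much less is known about the other \emph{Cambrian lattices} of Reading \cite{Reading}. In type $A_{n-1}$ there is one such lattice for each signature $\delta \in \{-,+\}^n$. The signs $\delta_2, \dots, \delta_{n-1}$ encode an orientation of the Dynkin diagram, and the constant signatures give the Tamari lattice. These lattices share the same unoriented Hasse diagram, and their incidence algebras are derived equivalent \cite{Ladkani}. Yet their number of intervals, which we denote by $I(\delta)$, depends on $\delta$. It is $68$ or $70$ for $n=4$, and $399$, $422$ or $433$ for $n=5$. Châtel, Pilaud and Pons \cite{CPP} characterized Cambrian intervals as a family of posets, but we know of no formula for $I(\delta)$ in the literature, and of no inequality between these numbers.

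It is natural to ask which orientations are extremal. This has been settled for other quantities: by Labbé and Lange \cite{LL} for the number of singletons, and by Châtel and Pilaud \cite{CP} for the number of pairs of twin Cambrian trees. For intervals, the Tamari lattice is known to be minimal among the alt-Tamari posets \cite{Chen}, for the simple reason that these orders all extend the Tamari order. In this paper, we solve the minimum problem for Cambrian intervals of type $A$. We prove that
\begin{equation}
\label{eq:main}
I(\delta) \geq \frac{2}{n(n+1)} \binom{4n+1}{n-1} \qquad \text{for all } n \geq 1 \text{ and all } \delta \in \{-,+\}^n,
\end{equation}
with equality if and only if $\delta_2 = \dots = \delta_{n-1}$ (Theorem~\ref{thm:main}). We do not determine the maximum.

Section~\ref{sec:words} contains the definitions and a recursive construction of Cambrian intervals. Each interval carries a word on three letters, and each of the two signs acts on these words by a rewriting rule.

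In Section~\ref{sec:stacks}, we attach a power series to every word by letting its letters act on a stack. The main property of this series is a mirror symmetry which exchanges the roles of the two signs.

In Section~\ref{sec:bound}, we show that this series is a lower bound for the number of descendants of a word, whatever signs are used, and that it is exact for the Tamari lattice. Apart from the value \eqref{eq:tamari} of $T_n$, the proof is self-contained.

\section{Boundary words}
\label{sec:words}

\subsection{Cambrian lattices}

Let $\delta \in \{-,+\}^n$. Take a convex polygon $P_\delta$ with vertices $0, 1, \dots, n+1$, where the vertex $i$ has abscissa $i$. The vertices $0$ and $n+1$ are on the horizontal axis, and each other vertex $i$ is above this axis if $\delta_i = +$ and below it if $\delta_i = -$. A flip between two triangulations of $P_\delta$ is \emph{increasing} if the new diagonal has a larger slope than the old one. The \emph{Cambrian lattice} of $\delta$ is the set of triangulations of $P_\delta$, where $S \leq S'$ if a sequence of increasing flips leads from $S$ to $S'$ \cite{Reading}. We write $I(\delta)$ for the number of pairs $S \leq S'$. For $n=0$, the polygon is a segment and has one triangulation.

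When two diagonals cross, the one with the larger slope is the one whose left endpoint lies below the line of the other. So the direction of a flip depends only on the left-to-right order and on the clockwise order of the four vertices involved.

Let $z = n+1$ be the last vertex. We write $\prec$ for the order in which the other vertices are met when turning clockwise from $z$: first the lower vertices from right to left, then $0$, then the upper vertices from left to right. If $h \prec j \prec k$, then $h$ is below the line $jz$ and $k$ is above it. Hence
\begin{equation}
\label{eq:flip}
\text{a flip replacing } jz \text{ by } hk \text{ is increasing if and only if } h < k.
\end{equation}
A \emph{neighbor} of a triangulation $S$ is a vertex joined to $z$ by a side or a diagonal of $S$. The first and last vertices for $\prec$ are always neighbors. A \emph{gap} of $S$ is a pair $h \prec k$ of consecutive neighbors. It is \emph{rising} if $h<k$.

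\begin{Proposition}
\label{prop:gap}
If $S \leq S'$ and $h \prec k$ is a rising gap of $S$, then $S'$ has no neighbor $j$ with $h \prec j \prec k$.
\end{Proposition}

\begin{proof}
It is enough to see that after an increasing flip, every rising gap is still contained in a rising gap. A flip which creates a neighbor splits one gap, and this gap is not rising by \eqref{eq:flip}. A flip which deletes a neighbor merges two gaps, and the resulting gap is rising by \eqref{eq:flip}. The other flips do not change the gaps.
\end{proof}

\subsection{Construction of intervals}

We now add one sign $\varepsilon$ at the end of $\delta$. We use the vertex splitting of Hurtado and Noy \cite{HN}. The vertices $n+1$ and $n+2$ form a side of $P_{\delta\varepsilon}$. In a triangulation of $P_{\delta\varepsilon}$, this side belongs to a triangle, whose third vertex $i$ we call the \emph{pivot}. Contracting the side gives a triangulation $S$ of $P_\delta$ having $i$ as a neighbor. This is a bijection, and we denote the triangulation of $P_{\delta\varepsilon}$ by the pair $(S,i)$. The neighbors of $(S,i)$, that is, the vertices joined to $n+2$, are the following.
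\begin{itemize}
\item If $\varepsilon = -$, the vertex $n+1$ followed by the neighbors $j \succeq i$ of $S$.
\item If $\varepsilon = +$, the neighbors $j \preceq i$ of $S$ followed by the vertex $n+1$.
\end{itemize}

\begin{Proposition}
\label{prop:split}
For both values of $\varepsilon$, we have $(S,i) \leq (S',i')$ if and only if $S \leq S'$ and $i' \preceq i$.
\end{Proposition}

\begin{proof}
There are two kinds of flips on $(S,i)$. A flip which keeps the triangle $\{i,n+1,n+2\}$ does not change the pivot. It corresponds to the flip in $S$ of a diagonal other than $iz$. Its quadrilateral contains at most one of the vertices $n+1$ and $n+2$, so the two flips have the same direction.

A flip which destroys this triangle does not change $S$, and moves the pivot to the previous or to the next neighbor of $S$. Let $h$ be the previous neighbor. If $\varepsilon = -$, moving the pivot from $i$ to $h$ replaces $\{n+1,i\}$ by $\{h,n+2\}$, with $n+1 \prec h \prec i$. If $\varepsilon = +$, it replaces $\{i,n+2\}$ by $\{h,n+1\}$, with $h \prec i \prec n+1$. In both cases this flip is increasing, by \eqref{eq:flip} applied in $P_{\delta\varepsilon}$. The conditions of the statement are therefore necessary.

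Conversely, suppose that $i' \preceq i$ and take a sequence of increasing flips from $S$ to $S'$. We argue by induction on its length. If it is empty, we only have to move the pivot from $i$ to $i'$. Otherwise, let $S_1$ be the result of its first flip. If this flip keeps $iz$, then $(S,i) \leq (S_1,i)$ and the induction hypothesis applies. If not, it replaces $iz$ by $hk$, where $h \prec i \prec k$ are consecutive neighbors of $S$. By \eqref{eq:flip}, the pair $h \prec k$ is a rising gap of $S_1$. Since $i' \preceq i$ is a neighbor of $S'$, Proposition~\ref{prop:gap} gives $i' \preceq h$. Then $(S,i) \leq (S,h) \leq (S_1,h)$, and the induction hypothesis applies again.
\end{proof}

\begin{Definition}
Let $S \leq S'$. List in the order $\prec$ the vertices which are neighbors of $S$ or of $S'$. Write $\la$ for a neighbor of $S$ only, $\lb$ for a neighbor of $S'$ only, and $\lc$ for a neighbor of both. The result is the \emph{boundary word} of the interval $[S,S']$.
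\end{Definition}

A boundary word begins and ends with $\lc$. For any word $w = w_1 \cdots w_\ell$ on $\{\la,\lb,\lc\}$, consider the pairs of positions $p \leq q$ such that $w_p \neq \la$ and $w_q \neq \lb$. Each pair gives one \emph{child} of $w$ for each sign:
\begin{align}
\label{eq:minus}
\text{for the sign } - &: \quad \lc \, \lb^{r} \, w_q \cdots w_\ell, & r &= \#\{ j : p \leq j < q,\ w_j \neq \la \}, \\
\label{eq:plus}
\text{for the sign } + &: \quad w_1 \cdots w_p \, \la^{r} \, \lc, & r &= \#\{ j : p < j \leq q,\ w_j \neq \lb \}.
\end{align}
We denote by $C_-(w)$ and $C_+(w)$ the two multisets of children. The number of \emph{descendants} of $w$ along a sequence of signs is defined by
\begin{equation}
N(w;\emptyset) = 1, \qquad N(w;\varepsilon\eta) = \sum_{w' \in C_\varepsilon(w)} N(w';\eta).
\end{equation}

\begin{Proposition}
\label{prop:tree}
For every signature $\delta$, we have $I(\delta) = N(\lc;\delta)$.
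\end{Proposition}

\begin{proof}
The only interval for $n=0$ has boundary word $\lc$. By Proposition~\ref{prop:split}, an interval for $\delta\varepsilon$ is an interval $[S,S']$ for $\delta$ together with a neighbor $i'$ of $S'$ and a neighbor $i \succeq i'$ of $S$. Let $p$ and $q$ be the positions of $i'$ and $i$ in the boundary word of $[S,S']$. The description of the neighbors of $(S,i)$ and $(S',i')$ shows that the new boundary word is \eqref{eq:minus} or \eqref{eq:plus}.
\end{proof}

The \emph{mirror} $w^*$ of $w$ is obtained by reversing $w$ and exchanging $\la$ and $\lb$. Comparing \eqref{eq:minus} and \eqref{eq:plus}, we get
\begin{equation}
\label{eq:mirror}
C_+(w) = \{ u^* : u \in C_-(w^*) \}.
\end{equation}
In particular, $I(\delta)$ does not change when all the signs are changed. It does not depend on $\delta_1$, because $\lc\lc$ is the only child of $\lc$. It does not depend on $\delta_n$ either, because $C_-(w)$ and $C_+(w)$ have the same size.

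\section{Stacks}
\label{sec:stacks}

\subsection{Definition}

All inequalities between formal series are meant coefficient by coefficient. Let $\Delta$ be the linear operator given by $\Delta y^s = 1 + y + \dots + y^s$. The equations
\begin{equation}
\label{eq:functional}
B = t\,y\,\Delta \Phi, \qquad \Phi = \frac{1}{1-B}
\end{equation}
determine two series in $t$ whose coefficients are polynomials in $y$ with nonnegative coefficients. This is the functional equation of Tamari intervals counted by contacts \cite{Chap, BFP}, but we only use it as a definition. We write $B = \sum_{s \geq 1} \beta_s y^s$, so that
\begin{equation}
\beta_1 = t + t^2 + 3t^3 + \cdots, \qquad \beta_2 = t^2 + 3t^3 + \cdots, \qquad \beta_3 = 2t^3 + \cdots
\end{equation}
Let $\beta$ and $\varphi$ be the values of $B$ and $\Phi$ at $y=1$. The coefficients of $y$ and $y^2$ in \eqref{eq:functional} give
\begin{equation}
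\label{eq:beta}
\beta_1 = t\varphi, \qquad \beta_2 = t(\varphi - 1).
\end{equation}
As $\varphi = 1/(1-\beta) \geq 1/(1-t)$, the coefficient of $t^m$ in $\beta_2$ is positive for all $m \geq 2$.

A \emph{stack} is a monomial $\sigma = y_{s_1} \cdots y_{s_m}$ in noncommuting variables $y_1, y_2, \dots$ We see it as a pile of $m$ \emph{blocks} of sizes $s_1, \dots, s_m$, listed from bottom to top. Its size is $|\sigma| = s_1 + \dots + s_m$, and the empty stack is denoted by $1$. We work with series in $t$ whose coefficients are finite linear combinations of stacks. The morphism $\pi : y_s \mapsto y^s$ sends the series
\begin{equation}
\bB = \sum_{s \geq 1} \beta_s y_s, \qquad \bP = 1 + \bB + \bB^2 + \cdots
\end{equation}
to $B$ and $\Phi$. We need two linear operators on stacks.
\begin{itemize}
\item $\Delta \sigma$ is the sum, for $0 \leq u \leq |\sigma|$, of the stacks obtained by taking $u$ units off the top of $\sigma$. A block which has lost all its units disappears. We have $\pi \Delta = \Delta \pi$.
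\item $\Theta \sigma$ is the sum, for $0 \leq j \leq m$, of the stacks obtained by deleting the $j$ lowest blocks of $\sigma$. The term $j=m$ is kept only if $m=0$ or $s_m = 1$.
\end{itemize}
For instance, $\Delta (y_1y_2) = y_1y_2 + y_1y_1 + y_1 + 1$ and $\Theta (y_1y_2) = y_1y_2 + y_2$, whereas $\Theta (y_2y_1) = y_2y_1 + y_1 + 1$.

\begin{Definition}
The three letters act on a series $F$ of stacks by
\begin{equation}
F \cdot \la = \Theta F, \qquad F \cdot \lb = \bP F, \qquad F \cdot \lc = \Delta (F \bP).
\end{equation}
For a word $v$, let $\ev{F}{v}$ be the coefficient of the empty stack once the letters of $v$ have acted on $F$, from left to right. We set $G(w) = \ev{1}{w}$.
\end{Definition}

Thus $G(w)$ is a series in $t$ with nonnegative coefficients and constant term $1$. If $w$ has no letter $\la$, only the size of the stack matters. It then behaves as the rate of a flow along a path, which must stay nonnegative and end at zero. Closed flows on forests were introduced in \cite{Flows} and put in bijection with Tamari intervals in \cite{CCP}. The division into blocks is the extra information that we need to handle both signs.

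\subsection{Two readings of a word}

The letters $\la$ and $\lb$ act in very different ways. They are nevertheless exchanged when time is reversed. The argument is close to the reversibility of last-in first-out queues \cite[Chapter 3]{Kelly}.

\begin{Proposition}
\label{prop:symmetry}
For every word $w$, we have $G(w) = G(w^*)$.
\end{Proposition}

\begin{proof}
A \emph{schedule} for $w$ is a sequence of events acting on a pile of blocks without sizes, which is empty at the beginning and at the end. The letters of $w$ contribute the following events, in order.
\begin{itemize}
\item A letter $\la$: any number of deletions at the bottom.
\item A letter $\lb$: any number of insertions at the bottom.
\item A letter $\lc$: any number of insertions at the top, then one \emph{tick}, which does not change the pile, then any number of deletions at the top.
\end{itemize}

We now add sizes. A block is inserted with some size $s \geq 1$ and has weight $\beta_s$. It can be deleted only when its size is $1$. It may shrink, by any amount which leaves its size positive, on the following \emph{occasions}:
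\begin{enumerate}
\item at a tick, if it is the top block;
\item just after the block lying directly on it is deleted at the top;
\item just before it is deleted at the bottom, if another block lies on it.
\end{enumerate}
With these rules, the insertions multiply the stack by $\bP$ on the left or on the right. A tick followed by deletions at the top produces every term of $\Delta\sigma$ exactly once. Deletions at the bottom produce every term of $\Theta\sigma$ exactly once: a block with another one on it shrinks to size $1$ in a unique way, while the top block must already have size $1$. So $G(w)$ is the total weight of all ways to choose a schedule, the sizes, and the amounts of shrinking.

Fix a schedule. A block of size $s$ with $k$ occasions has to lose $s-1$ units on these occasions, independently of the other blocks. Hence the schedule has total weight $\prod_X \omega_{k(X)}$, where the product is over its blocks, $k(X)$ is the number of occasions of $X$, and
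\begin{equation}
\omega_k = \sum_{s \geq 1} \beta_s \; \#\{ (u_1, \dots, u_k) \in \mathbb{Z}_{\geq 0}^k : u_1 + \dots + u_k = s-1 \}.
\end{equation}
Suppose that a block $Y$ lies directly on $X$ at some time. Since all events happen at the two ends of the pile, it stays there until $Y$ is deleted at the top or $X$ is deleted at the bottom. This gives $X$ exactly one occasion of type (2) or (3), and all such occasions arise in this way. Therefore $k(X)$ is the number of ticks at which $X$ is the top block, plus the number of blocks which lie directly on $X$ at some time.

This description does not depend on the direction of time. Reversing time exchanges insertions and deletions at each end. It is thus a weight-preserving bijection between the schedules for $w$ and those for $w^*$.
\end{proof}

\subsection{Two comparisons of stacks}

A stack $\sigma'$ \emph{refines} $\sigma$ if it is obtained by replacing each block of $\sigma$ by a nonempty stack of the same size.

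\begin{Proposition}
\label{prop:refine}
If $\sigma'$ refines $\sigma$, then $\ev{\sigma}{v} \leq \ev{\sigma'}{v}$ and $\ev{\Delta\sigma}{v} \leq \ev{\Delta\sigma'}{v}$ for every word $v$. Both are equalities if $v$ has no letter $\la$.
\end{Proposition}

\begin{proof}
Refinement is preserved when we multiply both stacks by the same stack, on either side, and when we take the same number of units off their tops. Next, consider a term of $\Theta\sigma$, obtained by deleting $j$ blocks. Delete from $\sigma'$ the blocks which replace them. This is allowed even when all blocks are deleted, because if the top block of $\sigma$ has size $1$, so does that of $\sigma'$. Distinct terms of $\Theta\sigma$ are thus refined by distinct terms of $\Theta\sigma'$.

The first inequality follows by induction on the length of $v$, the case of the empty word being clear. The second one follows from the first, term by term. If $v$ has no letter $\la$, then $\ev{F}{v}$ depends only on $\pi F$, which gives the equalities.
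\end{proof}

\begin{Proposition}
\label{prop:insert}
If the word $v$ ends with $\lc$, then $\ev{\sigma\rho}{v} \leq \ev{\sigma y_s \rho}{v}$ for all stacks $\sigma, \rho$ and all $s \geq 1$.
\end{Proposition}

\begin{proof}
For $v = \lc$, both sides are equal to $\varphi$. We proceed by induction on the length of $v$. Multiplying both stacks by the same stack gives a pair of the same form. So it is enough to match the terms of $\Delta(\sigma\rho)$ and $\Theta(\sigma\rho)$ with distinct terms of $\Delta(\sigma y_s \rho)$ and $\Theta(\sigma y_s \rho)$, in such a way that matched stacks are equal or differ by the insertion of $y_s$.

When $u$ units are taken off $\sigma\rho$, we take $u$ units off $\sigma y_s \rho$ if $u \leq |\rho|$, and $u+s$ units otherwise. When $j$ blocks of $\sigma\rho$ are deleted, we delete $j$ blocks of $\sigma y_s \rho$ if $\sigma$ has at least $j$ blocks, and $j+1$ blocks otherwise. The first deletion is allowed because $y_s$ remains. The second one is allowed because $\rho$ is then nonempty, so that the two stacks have the same top block.
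\end{proof}

\section{Lower bound}
\label{sec:bound}

\subsection{Comparison of a word with its children}

Every child for the sign $-$ begins with $\lc$, so we first compute $\bS = 1 \cdot \lc = \Delta\bP$. Set
\begin{equation}
\bR = \sum_{s \geq 1} (\beta_s + \beta_{s+1} + \cdots)\, y_s.
\end{equation}
After units have been taken off a term of $\bP$, either nothing is left, or there are some untouched blocks, then one block which may have shrunk, and the blocks above it have disappeared. Hence $\bS = \varphi + \varphi\,\bP\bR$. By \eqref{eq:beta},
\begin{equation}
\label{eq:S}
t\,\bS = \beta_1 + \beta_1 \bP \bR.
\end{equation}
On the other hand, $\pi(t\bS) = t\Delta\Phi = B/y$ by \eqref{eq:functional}. Writing $R = \pi\bR$, we obtain
\begin{equation}
\label{eq:shift}
\beta_1 R\, \Phi = \sum_{s \geq 1} \beta_{s+1} y^s
\qquad \text{and, at } y=1, \qquad
\beta_1 R(1)\, \varphi = \beta - \beta_1.
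\end{equation}

\begin{Proposition}
\label{prop:children}
Let $w$ be a word which begins and ends with $\lc$, and let $\varepsilon$ be a sign. Then
\begin{equation}
\label{eq:children}
G(w) \leq 1 + t \sum_{w' \in C_\varepsilon(w)} G(w').
\end{equation}
For $\varepsilon = -$, this is an equality if $w$ has no letter $\la$, and the two sides differ by at least $\beta_2$ otherwise.
\end{Proposition}

\begin{proof}
By \eqref{eq:mirror} and Proposition~\ref{prop:symmetry}, the inequality for $w$ and the sign $+$ is the inequality for $w^*$ and the sign $-$. So we assume that $\varepsilon = -$.

Write $w = w_1 \cdots w_\ell$. Let $k_q$ be the number of letters different from $\la$ among $w_1, \dots, w_q$. The series $\ev{\bP^{k_q}}{w_{q+1} \cdots w_\ell}$ is equal to $G(w)$ for $q=0$ and to $1$ for $q=\ell$. Summing its successive differences gives
\begin{equation}
\label{eq:telescope}
G(w) = 1 + \sum_{q=1}^{\ell} \ev{E_q}{w_{q+1} \cdots w_\ell}, \qquad E_q = \bP^{k_{q-1}} \cdot w_q - \bP^{k_q}.
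\end{equation}
If $w_q = \lb$, then $E_q = 0$. We compare each of the other terms with the children coming from the pairs $(p,q)$. Fix $q$, and set $k = k_q \geq 1$ and $v = w_{q+1} \cdots w_\ell$. There are $k$ choices for $p$. We will use the identity
\begin{equation}
\label{eq:powers}
\bP^k = 1 + \sum_{r=1}^k \bP^r \bB = 1 + \sum_{r=1}^k \bB\, \bP^r.
\end{equation}

Suppose first that $w_q = \lc$. The children are the words $\lc\,\lb^{r-1}\lc\, v$ for $1 \leq r \leq k$. The series $E_q = \Delta(\bP^k) - \bP^k$ is obtained by taking one unit off the top of the nonempty stacks of $\bP^k$, and then applying $\Delta$. By \eqref{eq:powers},
\begin{equation}
\label{eq:parent-c}
\ev{E_q}{v} = \sum_{r=1}^k \Big\langle \Delta\Big( \beta_1 \bP^r + \bP^r \sum_{s \geq 1} \beta_{s+1} y_s \Big) \,\Big|\, v \Big\rangle.
\end{equation}
For the children, \eqref{eq:S} gives
\begin{equation}
\label{eq:child-c}
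t\, G(\lc\,\lb^{r-1}\lc\, v) = t \ev{\Delta(\bP^{r-1} \bS\, \bP)}{v} = \ev{\Delta\big( \beta_1 \bP^r + \bP^r \beta_1 \bR\, \bP \big)}{v}.
\end{equation}
The series $\beta_1 \bR\,\bP$ is a nonnegative combination of nonempty stacks. By \eqref{eq:shift}, those of size $s$ have total weight $\beta_{s+1}$, and each of them refines $y_s$. By Proposition~\ref{prop:refine}, the term of index $r$ in \eqref{eq:parent-c} is at most \eqref{eq:child-c}, with equality if $v$ has no letter $\la$.

Suppose now that $w_q = \la$. Then $v$ ends with $\lc$, and the children are the words $\lc\,\lb^{r}\la\, v$ for $1 \leq r \leq k$. We have $E_q = \Theta(\bP^k) - \bP^k$. The difference $\Theta(y_s\sigma) - y_s\sigma$ is equal to $\Theta\sigma$, except when $\sigma = 1$ and $s \geq 2$, in which case it is $0$. By \eqref{eq:powers},
\begin{equation}
\label{eq:parent-a}
\ev{E_q}{v} = \sum_{r=1}^k \Big( \beta \ev{\Theta(\bP^r)}{v} - (\beta - \beta_1)\, G(v) \Big).
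\end{equation}
For the children, \eqref{eq:S} gives
\begin{equation}
t\, G(\lc\,\lb^{r}\la\, v) = t \ev{\Theta(\bP^r \bS)}{v} = \beta_1 \ev{\Theta(\bP^r)}{v} + \beta_1 \ev{\Theta(\bP\,\bP^{r} \bR)}{v}.
\end{equation}
In $\Theta(\bP\,\bP^r \bR)$, keep only the terms where all the blocks from the first factor $\bP$ are deleted and the block from $\bR$ is not. All these deletions are allowed, since a block remains. This shows that $\Theta(\bP\,\bP^r \bR) \geq \varphi\, \Theta(\bP^r)\, \bR$. By Proposition~\ref{prop:insert}, erasing the top block from each stack on the right can only decrease the value, so
\begin{equation}
\ev{\Theta(\bP\,\bP^r \bR)}{v} \geq \varphi\, R(1) \ev{\Theta(\bP^r)}{v}.
\end{equation}
With \eqref{eq:shift}, we conclude that $t\, G(\lc\,\lb^{r}\la\, v) \geq \beta \ev{\Theta(\bP^r)}{v}$. This exceeds the term of index $r$ in \eqref{eq:parent-a} by at least $(\beta - \beta_1)\, G(v) \geq \beta_2$.

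Summing over $q$ in \eqref{eq:telescope} proves all the claims.
\end{proof}

\begin{Theorem}
\label{thm:main}
For every $n \geq 1$ and every $\delta \in \{-,+\}^n$, the Cambrian lattice of $\delta$ has at least $T_n$ intervals. It has exactly $T_n$ intervals if and only if $\delta_2 = \dots = \delta_{n-1}$.
\end{Theorem}

\begin{proof}
For $0 \leq j \leq n$, let $W_j$ be the multiset of words obtained from $\lc$ by taking children along $\delta_1, \dots, \delta_j$. They all begin and end with $\lc$. Set
\begin{equation}
g_j = \sum_{w \in W_j} [t^{n-j}]\, G(w).
\end{equation}
Every $G(w)$ has constant term $1$, so $g_n = I(\delta)$ by Proposition~\ref{prop:tree}. By \eqref{eq:children}, we have
\begin{equation}
\label{eq:chain}
[t^n]\, G(\lc) = g_0 \leq g_1 \leq \dots \leq g_n = I(\delta).
\end{equation}
The number $g_0$ does not depend on $\delta$. If all the signs are $-$, the letter $\la$ never appears and \eqref{eq:chain} is a chain of equalities. Hence $g_0$ is the number $T_n$ of intervals of the Tamari lattice, and $I(\delta) \geq T_n$ for all $\delta$.

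If $\delta_2 = \dots = \delta_{n-1}$, then $I(\delta) = T_n$ by the remarks following \eqref{eq:mirror}. Otherwise, $\delta_j \neq \delta_{j+1}$ for some $j$ with $2 \leq j \leq n-2$. Changing all the signs if needed, we may assume that $\delta_j = +$ and $\delta_{j+1} = -$. Any word of $W_{j-1}$ has length $\ell \geq 2$, and its child \eqref{eq:plus} for $(p,q) = (1,\ell)$ contains a letter $\la$. So some word of $W_j$ contains $\la$. Proposition~\ref{prop:children} then gives $g_{j+1} - g_j \geq [t^{n-j}]\,\beta_2$, which is positive because $n-j \geq 2$.
\end{proof}

\subsection{Example}

Let us follow the proof for $\delta = (-,+,-,-)$. We have $W_1 = \{\lc\lc\}$ and $W_2 = \{\lc\lc,\ \lc\la\lc,\ \lc\lc\lc\}$. Modulo $t^3$,
\begin{align}
\bP &= 1 + (t+t^2)\,y_1 + t^2 y_2 + t^2 y_1y_1, \\
\bS &= (1+t+3t^2) + (t+3t^2)\,y_1 + t^2 y_2 + t^2 y_1y_1.
\end{align}
The operator $\Theta$ sends $1$, $y_1$, $y_2$ and $y_1y_1$ to sums of $1$, $2$, $1$ and $3$ stacks respectively. So the sum of the coefficients of $\Theta\bS$ is $1+3t+13t^2$. A final letter $\lc$ multiplies this sum by $\varphi = 1+t+3t^2$, and we find
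\begin{equation}
G(\lc\la\lc) = 1 + 4t + 19t^2 + \cdots
\end{equation}
In the same way, the coefficients of $t^2$ in $G(\lc\lc)$ and $G(\lc\lc\lc)$ are $13$ and $36$. Thus $g_2 = 13+19+36 = 68 = T_4$.

The two remaining signs are $-$, so the numbers $13$ and $36$ count exactly the descendants of $\lc\lc$ and $\lc\lc\lc$. The children of $\lc\la\lc$ are $\lc\lc\la\lc$, $\lc\lb\la\lc$, $\lc\lb\lc$ and $\lc\lc$. They have $8$, $6$, $4$ and $3$ children, which makes $21$ descendants instead of $19$. We recover $I(\delta) = 70$.

\subsection{Other comments}

The proof gives slightly more than Theorem~\ref{thm:main}. Since \eqref{eq:children} holds word by word, we have $N(w;\eta) \geq [t^m]\,G(w)$ for every sequence $\eta$ of $m$ signs and every boundary word $w$. In particular, each single Tamari interval for the signature $(-,\dots,-)$ has the fewest descendants when all the following signs are $-$. This remains true if each new sign may depend on the interval built so far.

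By a theorem of Ingalls and Thomas \cite{IT}, the torsion classes of representations of a Dynkin quiver form a Cambrian lattice. Theorem~\ref{thm:main} therefore says that, among the quivers of type $A_{n-1}$, the linearly oriented ones are exactly those with the fewest pairs of nested torsion classes.

Finally, two questions remain open. The values for $n=5$ are $399$, $422$ and $433$ when $\delta_2\delta_3\delta_4$ has zero, one and two sign changes respectively. We expect that alternating signatures maximize $I(\delta)$ for every $n$, but our method only produces lower bounds. We also do not know which orientations minimize the number of intervals for the other Coxeter types.

\end{document}
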